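\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\smin}{s_{\min}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{The Balian--Low Theorem above the Critical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the windows of a Gabor frame over a rational lattice can be localized.
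It was found recently that in dimension $d\ge2$ some of these lattices carry no frame with Schwartz windows, although their density is above the critical one.
We show that the strength of this obstruction is given by an integer $m\le d$, the \emph{order} of the lattice.

The mass of the windows outside radius $R$ in time, plus their mass outside radius $L$ in frequency, is at least $c\,(RL)^{-m}$ (Theorem A).
Parseval frames attain this bound for $R=L$ on every such lattice, and along any prescribed power law between $R$ and $L$ on the separable ones (Theorem B).
In the separable case, therefore, moments of order $a$ in time and $b$ in frequency can both be finite exactly when $1/a+1/b>1/m$ (Theorem C).
The classical theory at critical density is the case $m=1$.
\end{abstract}

\section{Introduction}
Gabor frames expand a signal into copies of a few fixed windows, shifted in time and in frequency.
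A coefficient of such an expansion says something about one point of the time-frequency plane only to the extent that the windows are concentrated in both variables.
So one wants to know how much concentration a given lattice of shifts permits.

For $z=(x,\omega)\in\R^{2d}$ put $\pi(z)f(t):=e^{2\pi i\omega\cdot t}f(t-x)$.
A full-rank lattice $\Lambda\subseteq\R^{2d}$ and a tuple of \emph{windows} $g=(g_1,\dots,g_k)\in L^2(\R^d)^k$ define the system
$\cG(g,\Lambda):=\big(\pi(\lambda)g_i\big)_{\lambda\in\Lambda,\,i\le k}$.
It is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
A\|f\|^2\le\sum_{\lambda,i}|\langle f,\pi(\lambda)g_i\rangle|^2\le B\|f\|^2\qquad\text{for all }f\in L^2(\R^d),
\]
and a \emph{Parseval frame} if $A=B=1$.
Frames exist only when $\covol\Lambda\le k$. The case of equality is called the \emph{critical density}.

At the critical density, localization is severely limited.
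By the Balian--Low theorem \cite{Bal,Low,Dau}, a frame window for $\Z\times\Z$ has an infinite second moment in time or in frequency.
Gautam \cite{Gau} extended this to moments of orders $a,b$ with $1/a+1/b=1$.
Answering a question of Gr\"ochenig, Nitzan and Olsen \cite{NO} found the inequality behind both statements: for all $R,L\ge1$,
\begin{equation}\label{e:NO}
\int_{|t|\ge R}|g|^2+\int_{|\xi|\ge L}|\hat g|^2\ \ge\ \frac{c}{RL}.
\end{equation}

For $d=1$ the difficulty disappears above the critical density, and it was a long-standing problem whether the same is true in every dimension.
De Dios Pont, Liehr and Taylor \cite{DLT} showed that it is not: for each $d\ge2$ there are lattices of covolume less than one with no Schwartz frame window.
All lattices with this defect have since been identified \cite{CP,LMPZ}.
Inequality \eqref{e:NO} does not explain them, and they raise Gr\"ochenig's question anew.

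\medskip
``If a lattice admits no Schwartz windows, what is the best localization that it does admit?''
\medskip

We answer this for every lattice above the critical density when time and frequency are weighted equally, and for every separable one when they are not.
The windows are encoded by a field of rectangular matrices on a torus, and a frame is a field of injective matrices.
Every smooth field must lose rank somewhere. We show that it comes close to losing rank on a set of definite volume, and we construct fields whose singular set is as small as this permits.

\section{Statement of the results.}

\heading{The order of a rational lattice.}
Let $\sigma((x,\omega),(y,\eta)):=\omega\cdot y-\eta\cdot x$ be the symplectic form and let
$\Lambda^\circ:=\{z:\sigma(z,\Lambda)\subseteq\Z\}$ be the adjoint lattice.
We call $\Lambda$ \emph{rational} if $\sigma(\Lambda,\Lambda)\subseteq\Q$, and \emph{separable} if it is a product of two lattices in $\R^d$.
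For a rational lattice the numbers
\[
p:=[\Lambda^\circ:\Lambda\cap\Lambda^\circ]^{1/2},\qquad q:=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2}
\]
are integers and $\covol\Lambda=p/q$.\footnote{This fraction need not be in lowest terms.}
The \emph{order} of $\Lambda$ with respect to $k$ windows is
\[
m:=kq-p+1 .
\]
Thus $m=1$ is the critical density.
Frames with $k$ Schwartz windows exist if $m>d$ \cite{ETV}, and they do not exist if $m\le d$ \cite{CP,LMPZ}.
On a non-rational lattice they exist whenever $\covol\Lambda<k$ \cite{JL,ETV}.
Above the critical density, the question therefore concerns precisely the rational lattices with $2\le m\le d$.
We include $m=1$ since the proofs are the same.

Throughout, $|g|^2$ stands for $\sum_i|g_i|^2$, and $\hat f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}dt$.

\heading{The size of the tails.}
Our first result is a lower bound. It involves only $m$ of the $d$ coordinates, and these can be chosen freely.

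\begin{maintheorem}[Tail inequality]\label{t:A}
Let $\Lambda\subseteq\R^{2d}$ be a rational lattice of order $1\le m\le d$, and let $\cG(g,\Lambda)$ be a frame with bounds $A,B$.
There is $c=c(\Lambda,k,A,B)>0$ such that for every $I\subseteq\{1,\dots,d\}$ with $|I|=m$ and all $R_\nu,L_\nu\ge1$,
\[
\sum_{\nu\in I}\Big(\int_{|t_\nu|\ge R_\nu}|g|^2+\int_{|\xi_\nu|\ge L_\nu}|\hat g|^2\Big)\ \ge\ \frac{c}{\prod_{\nu\in I}R_\nu L_\nu}.
\]
In particular, after decreasing $c$, for all $R,L\ge1$,
\begin{equation}\label{e:tail}
\int_{|t|\ge R}|g|^2+\int_{|\xi|\ge L}|\hat g|^2\ \ge\ \frac{c}{(RL)^m}.
\end{equation}
\end{maintheorem}

The second result shows that \eqref{e:tail} is optimal up to the constant.

\begin{maintheorem}[Optimal windows]\label{t:B}
Let $\Lambda\subseteq\R^{2d}$ be a rational lattice of order $1\le m\le d$, and let $a,b\in(m,\infty)$ satisfy $1/a+1/b=1/m$.
Assume that $a=b$ or that $\Lambda$ is separable.
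Then there are a Parseval frame $\cG(g,\Lambda)$ with $k$ windows and a constant $C$ such that for all $R,L\ge1$,
\[
\int_{|t|\ge R}|g|^2\le CR^{-a}\qquad\text{and}\qquad\int_{|\xi|\ge L}|\hat g|^2\le CL^{-b}.
\]
\end{maintheorem}

Several comments are in order.
\begin{itemize}
\item When $R^a=L^b$, both $R^{-a}$ and $L^{-b}$ equal $(RL)^{-m}$. So the two theorems match along this whole curve, with no logarithmic loss.
\item If the windows of a frame are compactly supported, then \eqref{e:tail} with a fixed large $R$ shows that $\int|\xi|^m|\hat g|^2=\infty$. Hence they cannot all lie in the Sobolev space $H^{m/2}$.
\item A single window over a union of $k$ translates of $\Lambda$ gives, up to phases, a system of $k$ windows over $\Lambda$. Thus \eqref{e:tail} also holds for such periodic sets.
\end{itemize}

\heading{Moments and weights.}
Together, the two estimates decide which weights a window can bear, including those at the endpoint.

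\begin{maintheorem}\label{t:C}
Let $\Lambda\subseteq\R^{2d}$ be a rational lattice of order $1\le m\le d$ and let $a,b\in(0,\infty)$. Assume that $a=b$ or that $\Lambda$ is separable.
\begin{enumerate}
\item[(1)] A frame $\cG(g,\Lambda)$ with $k$ windows and
$\int|t|^a|g|^2+\int|\xi|^b|\hat g|^2<\infty$
exists if and only if $1/a+1/b>1/m$.
\item[(2)] Let $1/a+1/b=1/m$ and let $W\colon[0,\infty)\to[0,\infty)$ be nondecreasing. A frame $\cG(g,\Lambda)$ with $k$ windows and
\[
\int W(|t|^a)\,|g|^2+\int W(|\xi|^b)\,|\hat g|^2<\infty
\]
exists if and only if $\int_1^\infty W(T)\,T^{-2}\,dT<\infty$.
\end{enumerate}
When such a frame exists, it can be chosen Parseval. The ``only if'' parts hold without the assumption that $a=b$ or $\Lambda$ is separable.
\end{maintheorem}

With the existence results quoted above, this settles the symmetric problem for \emph{every} lattice with $\covol\Lambda<k$.
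Either there are Schwartz windows, or the lattice is rational with $m\le d$, and then $g$ and $\hat g$ can both lie in $H^s$ exactly when $s<m$.

\heading{Cases that we do not settle.}
We do not know whether Theorem~\ref{t:B} holds for $a\ne b$ on non-separable lattices.
Non-rational lattices at the critical density are not treated here.

\heading{Related work.}
At the critical density, \eqref{e:NO} was extended to $\Z^{2d}$ by Temur \cite{Tem}.
Nearly optimal windows for $\Z\times\Z$ were constructed in \cite{BCGP,BCP}, and the example used in \cite{NO} matches \eqref{e:NO} up to a logarithm.
From \cite{NO} we take the idea of comparing a Zak transform with that of a truncated window.
Their count of the jumps of an argument is replaced here by an integral of a characteristic form.

Above the critical density, the existence of Schwartz windows was studied in \cite{Gro11,JL,ETV,DLT,CKP,CP}.
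Caragea and Pfander \cite{CP} classify the lattices that admit Schwartz windows, and also those that admit a window with finite second moments.
The case $a=b=2$, $k=1$ of Theorem~\ref{t:C}\,(1) is thus theirs.
Liu, Ma, Pan and Zheng \cite{LMPZ} treat locally compact abelian groups and express the obstruction as an Euler class on a projective bundle.
Lemma~\ref{l:volume} below is a quantitative form of the non-vanishing of such a class.
For $m\ge2$ we know of no earlier tail inequality and of no earlier sharp result with unequal exponents.

Our construction starts from the painless frames of \cite{DGM}, which depend on covering and packing properties of the support; see \cite{CKP} for their use in the existence problem.
The connectivity statement that we need, Lemma~\ref{l:conn}, is a labelled version of a lemma of B\'ar\'any, Shlosman and Sz\H{u}cs on deleted products of a simplex \cite{BSS}.
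A first Chern class limits the decay of Wannier functions in a similar way \cite{MPPT,BTY}.

\section{Illustrating examples.}

\heading{Several windows on the integer lattice.}
For $\Lambda=\Z^{2d}$ we have $p=q=1$ and $m=k$.
With $k\le d$ windows, one can make all moments of order less than $2k$ finite in both variables, but not those of order $2k$.
Each additional window buys exactly two more moments, until $d+1$ windows buy all of them.
The reason is that $k$ generic smooth Zak transforms vanish simultaneously on a set of codimension $2k$.

\heading{Density two in dimension two.}
Let $k=1$ and $\Lambda=\Z^2\times(\frac12\Z\times\Z)$, so that $p=1$, $q=2$ and $m=2$.
A window of the form $f_1(t_1)f_2(t_2)$ has an infinite second moment, because $f_2$ must generate a frame over $\Z\times\Z$.
General windows do twice as well: every order below $4$ is attainable in both variables, and $4$ is not.
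If we ask only for a finite third moment in time, the attainable orders in frequency are exactly those below $6$.
No compactly supported window has a square integrable gradient.

\heading{The density does not determine the order.}
Let $k=1$ and $\Lambda=\Z^3\times\diag(\alpha)\Z^3$, where $\alpha$ is one of
\[
(\tfrac12,1,1),\qquad(\tfrac12,\tfrac12,2),\qquad(\tfrac12,\tfrac13,3).
\]
All three lattices have covolume $\frac12$.
The pairs $(p,q)$ are $(1,2)$, $(2,4)$ and $(3,6)$, so the orders are $2$, $3$ and $4$.
The least possible symmetric tails are of size $R^{-4}$ on the first lattice and $R^{-6}$ on the second, while the third carries Schwartz windows.

\section{Proof of Theorem A}\label{s:A}
We first recall the matrix description of a Gabor system over a rational lattice, in a form that serves both main proofs.
We write $N:=kq$, so that $N=(p-1)+m$. The least singular value of an $N\times p$ matrix is denoted by $\smin$.

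\heading{Normal form.}
Let $P=\diag(p_\nu)$ and $Q=\diag(q_\nu)$, where $p_\nu,q_\nu$ are coprime positive integers for each $\nu$. The lattice
\[
\Lambda_0:=P\Z^d\times Q^{-1}\Z^d
\]
has $p=\det P$ and $q=\det Q$.
By the skew normal form \cite[Thm.~IV.1]{New}, every rational lattice is $S\Lambda_0$ for some such $P,Q$ and some symplectic matrix $S$.
If the lattice is separable, then the Smith normal form of the pairing between its two factors lets us take $S(x,\omega)=(Ex,E^{-\top}\omega)$ with $E\in GL_d(\R)$.

For $w=(y,\eta)$ let $D_w:=2\pi i\,\eta\cdot t-y\cdot\partial$.
There is a unitary metaplectic operator $\mu$ such that $\mu\pi(w)\mu^{-1}$ is a unimodular multiple of $\pi(Sw)$ and $\mu D_w\mu^{-1}=D_{Sw}$ \cite[Ch.~4]{Fol}.
It preserves the Schwartz space, and it takes frame windows for $\Lambda_0$ to frame windows for $S\Lambda_0$ with the same bounds.
In the separable case $\mu f=|\det E|^{-1/2}f\circ E^{-1}$.

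\heading{The Zibulski--Zeevi matrix.}
Assume for now that $\Lambda=\Lambda_0$. Put $H:=PQ\Z^d$ and $H^*:=(PQ)^{-1}\Z^d$. The Zak transform
\[
Zf(x,\omega):=\sum_{h\in H}f(x+h)e^{-2\pi ih\cdot\omega}
\]
is \emph{quasi-periodic}: it is $H^*$-periodic in $\omega$, and it is multiplied by $e^{2\pi ih\cdot\omega}$ when $x$ is shifted by $h\in H$.
Quasi-periodic functions are the sections of a Hermitian line bundle $\cL$ over the torus $M:=\R^{2d}/(H\times H^*)$.
The map $Z$ identifies $L^2(\R^d)$ with the square integrable sections, and the Schwartz space with the smooth ones \cite[Ch.~8]{Gro}.
The formula $\nabla:=d-2\pi i\,x\cdot d\omega$ defines a unitary connection on $\cL$, with Chern form
\[
\ell=\sum_\nu dx_\nu\wedge d\omega_\nu .
\]
Direct computation gives
\begin{equation}\label{e:zak}
Z(\pi(w)f)(z)=e^{2\pi i\eta\cdot x}Zf(z-w),\qquad Z(D_wf)=-\nabla_wZf .
\end{equation}

Let $r$ run through $q$ fixed representatives of $P\Z^d/H$, and $s$ through $p$ fixed representatives of $Q\Z^d/H$.
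By coprimality, $s-r$ then runs through a system of representatives of $\Z^d/H$.
Following \cite{ZZ}, we define the $N\times p$ matrix
\begin{equation}\label{e:Phi}
\Phi_g(x,\omega)_{(i,r),s}:=\sqrt q\;Zg_i(x+s-r,\omega).
\end{equation}
All its entries are sections of $\cL$.

\begin{lemma}\label{l:zak}
The linear map $g\mapsto\Phi_g$ has the following properties.
\begin{enumerate}
\item[(1)] The mean of $\|\Phi_g\|_{HS}^2$ over $M$ equals $q\|g\|^2$.
\item[(2)] $\cG(g,\Lambda)$ satisfies the lower frame inequality with constant $A$ if and only if $\Phi_g^*\Phi_g\ge A$ almost everywhere. It satisfies the upper one with constant $B$ if and only if $\Phi_g^*\Phi_g\le B$ almost everywhere.
\item[(3)] $\Phi_{\pi(w)g}(z)$ and $\Phi_g(z-w)$ have the same singular values.
\item[(4)] If $g$ is Schwartz, then $\Phi_g$ is smooth and
$\|\nabla_w\Phi_g\|\le\|\Phi_{D_wg}\|+C|w|\,\|\Phi_g\|$ pointwise, with $C=C(\Lambda,k)$.
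\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Parseval's identity. For (2), Parseval's identity in the modulation variable gives
\[
\sum_{\lambda}|\langle f,\pi(\lambda)g_i\rangle|^2
=q\int_{Q[0,1)^d}\ \sum_{u\in P\Z^d}\Big|\sum_{v\in Q\Z^d}f(x+v)\overline{g_i(x+v-u)}\Big|^2dx .
\]
Write $u=r+h$ and apply it again in $h\in H$.
After summing over $i$, the right-hand side becomes the integral of $|\overline{\Phi_g}F|^2$, where $F:=(Zf(x+s,\omega))_s$.
The integral is taken over $Q[0,1)^d\times\R^d/H^*$, with the probability measure on the second factor.
Since $f\mapsto F$ is unitary onto the $\C^p$-valued $L^2$ space of this set, (2) follows.

By \eqref{e:zak}, the two matrices in (3) differ by the factors $e^{2\pi i\eta\cdot(x+s-r)}$, that is, by diagonal unitary matrices on the left and on the right.
Finally, \eqref{e:zak} shows that each entry of $\nabla_w\Phi_g+\Phi_{D_wg}$ is $2\pi i\,\eta\cdot(s-r)$ times the corresponding entry of $\Phi_g$. This gives (4).
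\end{proof}

For a general rational lattice $\Lambda=S\Lambda_0$, we let $\Phi_g(z)$ be the above matrix of $\mu^{-1}g$ at the point $S^{-1}z$, and we transport $M$, $\cL$ and $\nabla$ by $S$.
Lemma~\ref{l:zak} remains true. The Chern form is still $\ell$, because $S$ is symplectic.
In the rest of this section $\Lambda$ is general, and $|\cdot|$ applied to a subset of $M$ is its normalized volume.

\heading{Where a smooth field nearly loses rank.}
The next lemma is the core of the lower bound.

\begin{lemma}\label{l:volume}
Let $|I|=m$, let $K,\varepsilon>0$, and let $R_\nu,L_\nu\ge1$ for $\nu\in I$.
Let $\Psi$ be an $N\times p$ matrix of smooth sections of $\cL$ such that
\[
\|\Psi\|\le K,\qquad\|\nabla_{x_\nu}\Psi\|\le KL_\nu,\qquad\|\nabla_{\omega_\nu}\Psi\|\le KR_\nu\qquad(\nu\in I).
\]
Then the set $\Omega:=\{z\in M:\smin(\Psi(z))\le\varepsilon\}$ satisfies
$|\Omega|\ge c\prod_{\nu\in I}(R_\nu L_\nu)^{-1}$, where $c=c(\Lambda,k,K,\varepsilon)>0$.
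\end{lemma}

\begin{proof}
We work on $M\times\C P^{p-1}$ with the line bundle $\cL\otimes\mathcal O(1)$ and its product connection.
The Chern form of this bundle is $\kappa=\ell+\kappa_0$, where $\kappa_0$ is the Fubini--Study form and $\int\kappa_0^{p-1}=1$.
The $j$th row of $\Psi$ defines a section $\psi_j$ of the bundle, and $|\psi_j(z,[v])|=|(\Psi(z)v)_j|$ for unit vectors $v\in\C^p$.

Where $\psi_j\ne0$, define a complex $1$-form $\theta_j$ by $\nabla\psi_j=-2\pi i\,\theta_j\psi_j$. Then $d\theta_j=\kappa$.
Fix a smooth function $\chi$ that vanishes on $[0,\varepsilon^2/2N]$ and equals $1$ on $[\varepsilon^2/N,\infty)$, and put
\begin{equation}\label{e:beta}
\begin{aligned}
\beta_j&:=\kappa-d\big(\chi(|\psi_j|^2)\,\theta_j\big)\\
&\phantom{:}=\big(1-\chi(|\psi_j|^2)\big)\kappa-\chi'(|\psi_j|^2)\,d|\psi_j|^2\wedge\theta_j .
\end{aligned}
\end{equation}
This is a smooth closed form on the whole product. It is cohomologous to $\kappa$ and vanishes where $|\psi_j|^2>\varepsilon^2/N$.
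Hence $\beta_1\wedge\dots\wedge\beta_N$ vanishes outside $\Omega\times\C P^{p-1}$.

Let $\beta':=\bigwedge_{\nu\notin I}dx_\nu\wedge d\omega_\nu$.
We have $\ell^{m+1}\wedge\beta'=0$, $\kappa_0^p=0$ and $N=(p-1)+m$.
So Stokes' theorem gives, for a suitable orientation,
\begin{equation}\label{e:euler}
\begin{aligned}
\int\beta_1\wedge\dots\wedge\beta_N\wedge\beta'
&=\binom Nm\int\kappa_0^{p-1}\wedge\ell^m\wedge\beta'\\
&=\binom Nm\,m!\,\operatorname{vol}(M)>0 .
\end{aligned}
\end{equation}

It remains to bound the integrand.
Because of the factor $\beta'$, its density is, up to sign, the value of $\beta_1\wedge\dots\wedge\beta_N$ on the following $2N$ vectors: $\partial_{x_\nu}$ and $\partial_{\omega_\nu}$ for $\nu\in I$, and an orthonormal frame of $\C P^{p-1}$.
Divide $\partial_{x_\nu}$ by $L_\nu$ and $\partial_{\omega_\nu}$ by $R_\nu$.
Along each of the resulting vectors, $\nabla\psi_j$ is bounded by a constant times $K$.
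Moreover, $|\psi_j|$ is bounded above and below wherever $\chi'(|\psi_j|^2)\neq0$.
By \eqref{e:beta}, each $\beta_j$ is therefore bounded on each pair of these vectors, by a constant depending only on $N$, $p$, $K$ and $\varepsilon$.
So the density is at most $C\prod_{\nu\in I}R_\nu L_\nu$ in absolute value. Comparison with \eqref{e:euler} proves the lemma.
\end{proof}

\heading{Truncation of the windows.}
Put $\|g\|_\Lambda:=\operatorname{ess\,sup}\|\Phi_g\|$.
By Lemma~\ref{l:zak}\,(3), this norm is invariant under all $\pi(w)$.
For a Schwartz function $u$, write $u(t)$ for multiplication by $u$ and $u(D)$ for the Fourier multiplier with symbol $u$.
The first is an integral of modulations and the second an integral of translations, so
\begin{equation}\label{e:mult}
\|u(t)g\|_\Lambda\le\|\hat u\|_1\|g\|_\Lambda,\qquad\|u(D)g\|_\Lambda\le\|\hat u\|_1\|g\|_\Lambda .
\end{equation}
Note that $\|\hat u\|_1$ does not change when the coordinates of $u$ are dilated.
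Fix an even smooth function $\varphi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and has compact support in $(-2,2)$.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Choose arbitrary $R_\nu,L_\nu\ge1$ for the indices $\nu\notin I$ as well, and set
\[
u(t):=\prod_{\nu=1}^d\varphi(t_\nu/R_\nu),\qquad v(\xi):=\prod_{\nu=1}^d\varphi(\xi_\nu/L_\nu),\qquad g':=v(D)\,u(t)\,g .
\]
The Fourier transform of $g'$ is smooth and compactly supported, so $g'$ is Schwartz.
From $g-g'=(1-v(D))g+v(D)(1-u(t))g$ we get
\begin{equation}\label{e:err}
\|g-g'\|^2\le2\sum_{\nu=1}^d\Big(\int_{|t_\nu|\ge R_\nu}|g|^2+\int_{|\xi_\nu|\ge L_\nu}|\hat g|^2\Big).
\end{equation}

We have $\|g\|_\Lambda\le\sqrt B$ and
\[
\partial_\nu g'=2\pi i\,(\xi_\nu v)(D)\,u(t)g,\qquad
t_\nu g'=v(D)\,(t_\nu u)(t)g+\tfrac{i}{2\pi}(\partial_\nu v)(D)\,u(t)g .
\]
Thus \eqref{e:mult} gives
\[
\|g'\|_\Lambda\le C\sqrt B,\qquad\|\partial_\nu g'\|_\Lambda\le C\sqrt B\,L_\nu,\qquad\|t_\nu g'\|_\Lambda\le C\sqrt B\,R_\nu,
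\]
where $C$ depends only on $d$.
By Lemma~\ref{l:zak}\,(4), the field $\Psi:=\Phi_{g'}$ satisfies the assumptions of Lemma~\ref{l:volume} with some $K=K(\Lambda,k,B)$.

Apply that lemma with $\varepsilon:=\sqrt A/2$.
Almost everywhere we have $\smin(\Phi_g)\ge\sqrt A$, so $\|\Phi_g-\Phi_{g'}\|\ge\sqrt A/2$ almost everywhere on $\Omega$.
By Lemma~\ref{l:zak}\,(1),
\[
q\,\|g-g'\|^2\ge\frac A4\,|\Omega|\ge c\prod_{\nu\in I}(R_\nu L_\nu)^{-1}.
\]
The constant does not depend on $R_\nu,L_\nu$ for $\nu\notin I$.
Combine this with \eqref{e:err} and let those parameters tend to infinity. This proves the first inequality of the theorem.
Taking $R_\nu=R$ and $L_\nu=L$ gives \eqref{e:tail}.
\end{proof}

\section{Proof of Theorem B}
The Fourier transform exchanges $a$ with $b$ and preserves both separability and the order. So we may assume that $a\ge b$.
We construct the windows for $\Lambda_0$, and return to $\Lambda=S\Lambda_0$ in the last step.

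\heading{Matrix fields as sections.}
Consider the matrix fields obtained by putting arbitrary quasi-periodic functions $G_i$ in place of $Zg_i$ in \eqref{e:Phi}.
The value of such a field $\Psi$ at $(x,\omega)$ records exactly the values of the $G_i(\cdot,\omega)$ on $x+\Z^d$.
Hence these fields are characterized by $H^*$-periodicity in $\omega$ together with linear relations
\[
\Psi(x+n,\omega)=U_n(\omega)\,\Psi(x,\omega)\,V_n(\omega),\qquad n\in\Z^d .
\]
To find $U_n$ and $V_n$, write $n=v-u$ with $v\in Q\Z^d$ and $u\in P\Z^d$.
The shift replaces $s$ by $s+v$ and $r$ by $r+u$.
It therefore permutes the columns and the rows and multiplies each of them by a character of $\omega$. In particular, $U_n$ and $V_n$ are unitary.

So our fields are the sections of a vector bundle $\cE$ over the torus
\[
\T:=(\R^d/\Z^d)\times(\R^d/H^*),
\]
and the smooth sections are exactly the fields $\Phi_f$ with Schwartz $f$.
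The injective matrices form a fibre subbundle of $\cE$.
Its fibre deformation retracts to the Stiefel manifold of orthonormal $p$-frames in $\C^N$, which is $(2m-2)$-connected since $N-p=m-1$.

We use the coordinates $\zeta:=(x,PQ\omega)$, in which $\T=\R^{2d}/\Z^{2d}$, and we give $\T$ the cell structure of the integer grid. Define two subcomplexes:
\begin{align*}
X_0&:=\{\text{at most $m-1$ of $\zeta_1,\dots,\zeta_d$ are non-integers}\},\\
X&:=X_0\cup\{\text{at most $2m-1$ of $\zeta_1,\dots,\zeta_{2d}$ are non-integers}\}.
\end{align*}
Dimension alone yields an injective section over the second set in this union, and that would suffice for $a=b$.
Unequal exponents also require $X_0$, which contains whole frequency tori and may have dimension far above $2m-1$.

The construction has five steps.
\begin{enumerate}
\item Show that a certain space of sparse coefficient patterns is highly connected.
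\item Use it to find a Schwartz tuple $f$ such that $\Phi_f$ is injective over $X$.
\item Squeeze most of the torus into $X$, at different rates in $x$ and in $\omega$.
\item Pull $\Phi_f$ back and normalize it, to get smooth fields that converge to a field of isometries.
\item Estimate the tails of the limiting windows.
\end{enumerate}

\heading{Step 1.}
Partition the set $\{1,\dots,k\}\times\Z^d$ in two ways.
The \emph{row classes} $V_1,\dots,V_N$ are the sets $\{i\}\times(n+Q\Z^d)$.
The $p$ \emph{column classes} are the sets $\{1,\dots,k\}\times(n+P\Z^d)$.
By coprimality, every row class meets every column class.

Let $\cC$ be the space of nonnegative functions on $\{1,\dots,k\}\times\Z^d$ whose support has at most one point in each row class and at least one point in each column class.
We give it the $\ell^1$ metric. The group $\Z^d$ acts on $\cC$ by shifts.

\begin{lemma}\label{l:conn}
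The space $\cC$ is $(m-2)$-connected.\footnote{As usual, $(-1)$-connected means nonempty.}
\end{lemma}

\begin{proof}
Let $\operatorname{St}_j$ be the space of nonnegative functions on $V_j$ with at most one nonzero value.
It consists of one ray for each $v\in V_j$, all joined at $0$, so it is contractible.
For a set $J$ of column classes, let $\cC(n,J)$ be the open subset of $\operatorname{St}_1\times\dots\times\operatorname{St}_n$ formed by the functions whose support meets every class in $J$.
We prove by induction on $n$ that $\cC(n,J)$ is $(n-|J|-1)$-connected whenever $n\ge|J|$.
The lemma is the case $n=N$, $|J|=p$.

If $J$ is empty, the space is contractible. If $n=|J|$, it is nonempty, since each row class meets each column class.
So let $n>|J|\ge1$ and put $e:=n-|J|-1\ge0$.
By induction, $\mathcal A:=\cC(n-1,J)$ is $(e-1)$-connected.
For $v\in V_n$ let $\mathcal B_v:=\cC(n-1,J')$, where $J'$ is $J$ without the column class of $v$.
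If that class is not in $J$, then $\mathcal B_v=\mathcal A$. If it is, then $\mathcal B_v$ is $e$-connected by induction.
In both cases the pair $(\mathcal B_v,\mathcal A)$ is $e$-connected.

The space $\cC(n,J)$ is the union of the two open sets
\[
\mathcal U:=\mathcal A\times\operatorname{St}_n,\qquad
\mathcal U':=\bigsqcup_{v\in V_n}\mathcal B_v\times(\text{open ray of }v).
\]
The pair $(\mathcal U',\mathcal U\cap\mathcal U')$ is $e$-connected, and hence so is the pair $(\cC(n,J),\mathcal U)$ \cite[Sec.~6.7]{tD}.
Thus the inclusion of $\mathcal U$ is surjective on $\pi_i$ for all $i\le e$.
Now pick $v\in V_n$ whose column class is in $J$, and contract $\operatorname{St}_n$ to a point on the open ray of $v$.
This shows that the inclusion factors, up to homotopy, through the $e$-connected space $\mathcal B_v$.
It follows that $\cC(n,J)$ is $e$-connected.
\end{proof}

\heading{Step 2.}
Let $Y\subseteq\R^d$ be the $(m-1)$-skeleton of the integer grid, on whose cells $\Z^d$ acts freely.
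By Lemma~\ref{l:conn} we can build, one orbit of cells at a time, a continuous map $x\mapsto\gamma_x$ from $Y$ to $\cC$ with
$\gamma_{x+n}(i,n')=\gamma_x(i,n+n')$. The functions
\[
G_i(x,\omega):=\sum_{h\in H}\gamma_x(i,h)\,e^{-2\pi ih\cdot\omega}\qquad(x\in Y)
\]
are continuous and quasi-periodic, so they define a section of $\cE$ over $X_0$.

The entry of this section in position $((i,r),s)$ involves the values of $\gamma_x$ on $\{i\}\times(s-r+H)$.
That set is the intersection of the row class of $(i,-r)$ with the column class of $(i,s)$.
By the definition of $\cC$, every row of the matrix has at most one nonzero entry and every column has at least one.
So the columns are orthogonal and nonzero, and the matrix is injective for all $\omega$.

The cells of $X$ outside $X_0$ have dimension at most $2m-1$, and the fibre of injective matrices is $(2m-2)$-connected.
Hence the section extends to an injective section over $X$.
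Extend it further to a continuous section of $\cE$ over $\T$, and approximate that uniformly by a smooth section.
Since $X$ is compact, we obtain a Schwartz tuple $f$ and a number $\varepsilon>0$ with
\begin{equation}\label{e:f}
\smin(\Phi_f)\ge\varepsilon\quad\text{on }X .
\end{equation}

\heading{Step 3.}
For $\tau\ge0$ define the scales
\[
\delta_\nu(\tau):=\tfrac18\,2^{-\tau/b}\quad(\nu\le d),\qquad\delta_\nu(\tau):=\tfrac18\,2^{-\tau/a}\quad(d<\nu\le2d).
\]
Let $\mathcal J$ be the family of sets $J\subseteq\{1,\dots,2d\}$ that have $2m$ elements, at least $m$ of which lie in $\{1,\dots,d\}$.
Write $\langle y\rangle:=\dist(y,\Z+\frac12)$ and put
\[
\Sigma_\tau:=\bigcup_{J\in\mathcal J}\big\{z\in\T:\langle\zeta_\nu\rangle<\delta_\nu(\tau)\text{ for all }\nu\in J\big\}.
\]
Define $\Sigma'_\tau$ in the same way, with $2\delta_\nu(\tau)$ in place of $\delta_\nu(\tau)$.
Both families decrease as $\tau$ grows.
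Since $a\ge b$, every $J\in\mathcal J$ satisfies $\prod_{\nu\in J}\delta_\nu(\tau)\le2^{-\tau(m/a+m/b)}=2^{-\tau}$. Therefore
\begin{equation}\label{e:small}
|\Sigma'_\tau|\le C\,2^{-\tau}.
\end{equation}

Fix a smooth $\vartheta\colon\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$.
For $0<\delta\le\frac18$ define a smoothed rounding function by
\[
\varrho(\delta,y):=n+\vartheta\Big(\frac{y-n-1/2}{\delta}\Big)\qquad(n\in\Z,\ n\le y\le n+1).
\]
Its value is an integer unless $\langle y\rangle<\delta$.
The difference $y-\varrho(\delta,y)$ is smooth and $1$-periodic in $y$, and
\begin{equation}\label{e:round}
\big|(\delta\partial_\delta)^j\partial_y^l\big(y-\varrho(\delta,y)\big)\big|\le C_{j,l}\,\delta^{-l}\qquad(j,l\ge0).
\end{equation}
Let $w_\tau(z)\in\R^{2d}$ be the vector with $\zeta$-coordinates $\zeta_\nu-\varrho(\delta_\nu(\tau),\zeta_\nu)$. It is a well-defined function of $z\in\T$. We claim that
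\begin{equation}\label{e:inX}
z-w_\tau(z)\in X\qquad\text{whenever }z\notin\Sigma_\tau .
\end{equation}
Indeed, if $z-w_\tau(z)\notin X$, then this point has at least $2m$ non-integer coordinates, and at least $m$ of them are among the first $d$.
Their indices contain a set $J\in\mathcal J$, so $z\in\Sigma_\tau$.

\heading{Step 4.}
We now let the amount of squeezing depend on the point. For integers $n\ge0$ put
\[
\chi_n:=1-\prod_{J\in\mathcal J}\Big(1-\prod_{\nu\in J}\varphi\big(\langle\zeta_\nu\rangle/\delta_\nu(n)\big)\Big),\qquad
\tau_n:=\sum_{j<n}\chi_j ,
\]
where $\varphi$ is the cutoff from Section~\ref{s:A}.
The function $\chi_n\colon\T\to[0,1]$ is smooth, equals $1$ on $\Sigma_n$ and has compact support in $\Sigma'_n$.
Also $0\le\tau_n\le n$.

Let $z\notin\Sigma'_n$. Then $\tau_{n'}(z)=\tau_n(z)$ for all $n'\ge n$.
Moreover, let $j\le n$ be the least nonnegative integer with $z\notin\Sigma_j$.
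Then $\chi_0(z)=\dots=\chi_{j-1}(z)=1$, so $\tau_n(z)\ge j$ and hence $z\notin\Sigma_{\tau_n(z)}$.
With $v_n(z):=w_{\tau_n(z)}(z)$, we conclude from \eqref{e:inX} that
\begin{equation}\label{e:stable}
z-v_n(z)\in X\quad\text{and}\quad v_{n'}(z)=v_n(z)\qquad(z\notin\Sigma'_n,\ n'\ge n).
\end{equation}

Choose $F\in C_c^\infty(\R)$ with $F(y)=y^{-1/2}$ for $\varepsilon^2\le y\le\|f\|_{\Lambda_0}^2$.
The map $\Theta(\Psi):=\Psi\,F(\Psi^*\Psi)$ on $N\times p$ matrices is smooth, and it commutes with multiplication by unitary matrices on either side. Define
\[
\Psi_n(z):=\Theta\big(\Phi_{\pi(w)f}(z)\big)\Big|_{w=v_n(z)} .
\]
For each fixed $w$ the field $\Theta(\Phi_{\pi(w)f})$ is a section of $\cE$, and $v_n$ is periodic.
So $\Psi_n$ is a smooth section of $\cE$, and $\Psi_n=\Phi_{g^{(n)}}$ for a Schwartz tuple $g^{(n)}$.
By Lemma~\ref{l:zak}\,(3), \eqref{e:f} and \eqref{e:stable},
\begin{equation}\label{e:iso}
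\Psi_n(z)^*\Psi_n(z)=1\quad\text{and}\quad\Psi_{n'}(z)=\Psi_n(z)\qquad(z\notin\Sigma'_n,\ n'\ge n).
\end{equation}

Next we bound the derivatives. For a multi-index $\alpha$ in the variables $\zeta$, write $\delta(n)^{-\alpha}:=\prod_\nu\delta_\nu(n)^{-\alpha_\nu}$.
Clearly $|\partial^\alpha\chi_n|\le C_\alpha\delta(n)^{-\alpha}$.
Summing a geometric series gives the same bound for $\partial^\alpha\tau_n$ when $\alpha\ne0$.
The operator $\partial_\tau$ acts on a function of $\delta_\nu(\tau)$ as a constant multiple of $\delta\partial_\delta$, and $\delta_\nu(\tau_n)\ge\delta_\nu(n)$.
So \eqref{e:round} and the chain rule give $|\partial^\alpha v_n|\le C_\alpha\delta(n)^{-\alpha}$ for all $\alpha$.
Finally, $\Psi_n(z)$ is a fixed smooth function of $(z,v_n(z))$. Hence, on the unit cube in the coordinates $\zeta$,
\begin{equation}\label{e:der}
\|\partial^\alpha\Psi_n\|\le C_\alpha\,\delta(n)^{-\alpha},
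\end{equation}
with constants independent of $n$.

\heading{Step 5.}
Put $e_n:=g^{(n+1)}-g^{(n)}$.
The field $\Phi_{e_n}$ has compact support in $\Sigma'_n$, and it satisfies bounds of the form \eqref{e:der}.
By \eqref{e:zak}, applying $\partial_\nu$ to the windows acts on the matrix as $\partial_{x_\nu}$.
Multiplying the windows by $t_\nu$ acts on the entry $((i,r),s)$ as $x_\nu+s_\nu-r_\nu-(2\pi i)^{-1}\partial_{\omega_\nu}$.

Let $\mathcal D$ be a product, in any order, of $j$ multiplications by coordinates and $l$ partial derivatives.
Then \eqref{e:small}, \eqref{e:der} and Lemma~\ref{l:zak}\,(1) give
\begin{equation}\label{e:words}
\|\mathcal De_n\|\le C_{\mathcal D}\;2^{\,n(j/a+l/b-1/2)} .
\end{equation}
The norm $\|\Phi_{e_n}\|_{HS}$ is periodic, so its mean may be computed on the unit cube.
In particular $\|e_n\|\le C2^{-n/2}$, and $g^{(n)}$ converges in $L^2$ to a tuple $g^{(\infty)}$.
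By \eqref{e:iso} and \eqref{e:small}, the matrix of $g^{(\infty)}$ is an isometry almost everywhere.
So $g^{(\infty)}$ generates a Parseval frame over $\Lambda_0$, and $g:=\mu g^{(\infty)}$ generates one over $\Lambda$.

The bounds \eqref{e:words} hold for $\mu e_n$ as well.
If $\Lambda$ is separable, this is because $\mu$ is a linear change of variables.
If $a=b$, it is because $\mu^{-1}\mathcal D\mu$ is a linear combination of products of the same length $j+l$.

Fix an integer $j>a/2$. For $R\ge1$ we obtain
\[
\|\mu e_n\|_{L^2(|t|\ge R)}\le C\,2^{-n/2}\min\big\{1,\,(2^{n/a}/R)^j\big\}.
\]
These bounds increase geometrically while $2^n\le R^a$ and decrease geometrically afterwards.
So their sum is at most $CR^{-a/2}$.
The remaining term $\mu g^{(0)}$ is Schwartz, and therefore $\int_{|t|\ge R}|g|^2\le CR^{-a}$.
The same argument with $l>b/2$ derivatives gives $\int_{|\xi|\ge L}|\hat g|^2\le CL^{-b}$.
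This proves Theorem~\ref{t:B}.\qed

\section{Proof of Theorem C}

\heading{Part (2).}
Put $W_n:=W(2^n)$. As $W$ is nondecreasing, the integral condition is equivalent to $\sum_nW_n2^{-n}<\infty$.
For a tuple $g$ let
\[
E_n:=\int_{|t|^a\ge2^n}|g|^2+\int_{|\xi|^b\ge2^n}|\hat g|^2 ,
\]
and let $\mathcal W(g)$ be the weighted integral in the statement. Splitting into dyadic shells gives
\[
\sum_{n\ge1}(W_n-W_{n-1})E_n\ \le\ \mathcal W(g)\ \le\ 2W_0\|g\|^2+\sum_{n\ge0}W_{n+1}E_n .
\]
The Parseval frame of Theorem~\ref{t:B} has $E_n\le C2^{-n}$, so the condition is sufficient.

For any frame, \eqref{e:tail} with $R=2^{n/a}$ and $L=2^{n/b}$ gives $E_n\ge c\,2^{-n}$. Since
\[
\sum_{n\ge1}(W_n-W_{n-1})2^{-n}=\tfrac12\sum_{n\ge1}(W_n-W_0)2^{-n},
\]
the condition is necessary. This direction uses only Theorem~\ref{t:A}, so it holds for all rational lattices of order $1\le m\le d$.

\heading{Part (1).}
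Define $\theta>0$ by $\theta/a+\theta/b=1/m$.
Apply part (2) to the exponents $a/\theta$ and $b/\theta$ and the weight $W(T)=T^\theta$.
The integral condition holds exactly when $\theta<1$, that is, when $1/a+1/b>1/m$.\qed

\end{document}
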